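\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\calo}{\mathcal O}

\title[Logarithmic hyperbolicity via localisation of area]{Logarithmic hyperbolicity at the threshold $2n+1$ via localisation of area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a system of divisibility conditions on a projective variety can be satisfied by a nonconstant entire curve only if it passes an algebraic test involving two points. We deduce the logarithmic Green--Griffiths--Lang conjecture, with the exact exceptional set and a second main theorem truncated at level one, for the varieties obtained from an $n$-fold by resolving at least $2n+1$ Zariski general very ample pencils and removing one member of each. For pencils of hyperplanes in $\PP^n$ these varieties are simply connected, and the description of the exceptional set fails for $2n$ pencils.
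\end{abstract}

\maketitle

\section{Introduction}

A holomorphic curve $f$ in a projective variety $X$ omits a very ample divisor $\{s=0\}$ precisely when $s\circ f$ divides $t\circ f$ for every section $t$ of the same line bundle. If we require divisibility for only some sections $t$, the curve is allowed to cross the divisor where these sections vanish. This paper studies such weaker conditions.

Fix line bundles $L_1,\ldots,L_q$ on $X$, sections $s_j\in H^0(X,L_j)$ and linear subspaces $W_j\subset H^0(X,L_j)$. We call a holomorphic map $f$ from a plane domain to $X$ \emph{admissible} if, for each $j$, either $s_j\circ f\equiv0$ or
\[
\frac{t\circ f}{s_j\circ f}\quad\text{is holomorphic for all }t\in W_j .
\]
We call two distinct points $x,x'\in X$ \emph{linked} if, for each $j$,
\begin{equation}\label{linked}
s_j(x)=0,\quad\text{or}\quad s_j(x')=0,\quad\text{or}\quad
\frac{t}{s_j}(x)=\frac{t}{s_j}(x')\ \text{ for all }t\in W_j .
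\end{equation}
Lengths on $X$ are measured with the Fubini--Study metric of a fixed projective embedding, and $\DD$ denotes the unit disc.

\begin{theorem}\label{maintechnical}
Suppose that no two points of $X$ are linked. Then every admissible entire curve $f:\CC\to X$ is constant, and there is a constant $K$ such that $\|f'(0)\|\le K$ for every admissible $f:\DD\to X$.

If $X=\PP^n$ and all $L_j=\calo(1)$, then conversely every linked pair gives rise to a nonconstant admissible entire curve contained in a line.
\end{theorem}

The theorem assumes no positivity of the $L_j$, no smoothness and no general position. Linked pairs are cut out by $q$ conditions on $X\times X$, so one expects none as soon as $q>2\dim X$.

The logarithmic Green--Griffiths--Lang conjecture \cite{gg,lang} predicts that the nonconstant entire curves in a variety of log general type lie in a proper algebraic subset. Kobayashi's conjecture \cite{kob}, in its sharp logarithmic form, predicts that the complement of a general hypersurface of degree at least $2n+1$ in $\PP^n$ is hyperbolic. The model case is the complement of $2n+1$ hyperplanes in general position \cite{green}. This was extended to $2n+1$ hypersurfaces in general position; a proof by potential theory is due to Eremenko and Sodin \cite{es,ere}. These complements carry many invertible regular functions, and varieties with many logarithmic one-forms are well understood \cite{nw}.

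Without one-forms, the main tool has been jet differentials. B\'erczi \cite{berczi} used equivariant localisation on the Demailly--Semple tower to prove the Green--Griffiths--Lang conjecture for general $n$-dimensional hypersurfaces of degree at least $n^{9n}$. Hyperbolicity in high degree was established by Siu \cite{siu}, Brotbek \cite{brotbek} and Brotbek--Deng \cite{bdeng}, and B\'erczi and Kirwan \cite{bk} obtained polynomial degree bounds. Recently Guo, Hou and Xie proved the logarithmic Green--Griffiths--Lang conjecture and the sharp second main theorem on surfaces \cite{ghx2,ghx3}. They also reached the degree $2n+1$ for almost every equation in the sense of Lebesgue measure; see \cite{ghx1} and the introduction of \cite{ghx3}. They ask for a Zariski open version of this result and for a second main theorem in this degree.

Curves that may cross a divisor along a prescribed subset appear in the work of Berteloot and Duval \cite{bd} and in the deformation method of Shiffman and Zaidenberg \cite{sz}. Corvaja and Zannier \cite{cz} studied divisibility conditions on surfaces, and found simply connected surfaces whose entire curves are degenerate. Rousseau, Turchet and Wang \cite{rtw} obtained degeneracy theorems in higher dimension, in particular for $2n+1$ forms dividing one common form.

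Our main application treats independent numerators in every dimension. It holds on a Zariski open set of parameters and determines all entire curves. Given $s_j,t_j\in H^0(X,L_j)$, put
\[
U=\{(x,u)\in X\times\CC^q:\ t_j(x)=u_js_j(x)\text{ for }1\le j\le q\}.
\]
Let $\rho:U\to X$ be the projection, $\Lambda_j=\{s_j=t_j=0\}$ and $E=\rho^{-1}(\bigcup_j\Lambda_j)$.

\begin{theorem}\label{mainthm}
Let $X$ be a smooth projective variety of dimension $n\ge2$ and let $L_1,\ldots,L_q$ be very ample, with $q\ge2n+1$. For $(s_j,t_j)_{j}$ in a nonempty Zariski open subset of $\prod_jH^0(X,L_j)^2$ the following hold.
\begin{enumerate}
\item $U$ is a smooth variety of log general type. The union of its nonconstant entire curves is exactly $E$, and $U$ is Kobayashi hyperbolic modulo $E$.
\item There is a $c>0$ such that every entire curve $f:\CC\to X$ with $s_j\circ f\not\equiv0$ for all $j$ satisfies
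\[
c\,T_f(r)\le N_S(r)+O(\log r)
\]
outside a set of radii of finite measure. Here $S$ is the set of points at which some $(t_j/s_j)\circ f$ has a pole, and $N_S$ counts each point of $S$ once.
\item If $X=\PP^n$ and all $L_j=\calo(1)$, then $U$ is simply connected.
\end{enumerate}
For general pencils of hyperplanes in $\PP^n$ and $q\le 2n$, the variety $U$ contains a nonconstant entire curve which does not meet $E$.
\end{theorem}

For pencils of hyperplanes the log canonical class of $U$ is the pull-back of $\calo(q-n-1)$, as it is for the complement of a smooth hypersurface of degree $q$. By (3), $U$ has no nonzero logarithmic one-forms. Thus Theorem \ref{mainthm} is a Zariski general form of Kobayashi's conjecture, at the optimal threshold, for a family to which the methods based on one-forms do not apply.

This falls short of the conjectures themselves. Our method needs many boundary components and says nothing about the complement of an irreducible hypersurface. It also leaves open the degeneracy of entire curves in $U$ when $n+2\le q\le2n$.

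The proof combines three known ideas. The comparison of subharmonic functions with equal Riesz measures comes from Eremenko and Sodin \cite{es,ere}. Our Riesz measures are not equal, and we make them proportional by localising at a point which is typical for the area of the curve, as in Preiss's construction of tangent measures \cite{preiss}. After this step the curve behaves as if it had only two places at infinity. We then conclude as in Runge's method for integral points (see Levin \cite{levin}), using the functions which are bounded at both places.

\section{Entire curves and divisibility}\label{sec:curves}

We write $\DD(a,r)$ for the open disc of centre $a$ and radius $r$, and $\DD_r=\DD(0,r)$. For the standard facts of Nevanlinna theory used below we refer to \cite{nw}.

\subsection{Area and characteristic}
The Riesz measure of a subharmonic function $v$ is $\frac1{2\pi}\Delta v$. Let $f:\CC\to\PP^N$ be holomorphic and let $A_f$ be the pull-back of the Fubini--Study form, normalised so that lines have area one. If $G:\CC\to\CC^{N+1}$ is a holomorphic representative of $f$, possibly with isolated zeros, then
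\begin{equation}\label{riesz}
\tfrac1{2\pi}\Delta\log\|G\|\ \ge\ A_f ,
\end{equation}
with equality when $G$ has no zeros. In particular, for an entire function $u$ the measure $A_u$ is the Riesz measure of $\frac12\log(1+|u|^2)$. For a closed discrete set $S\subset\CC$ we put
\[
T_f(r)=\int_1^rA_f(\DD_t)\,\frac{dt}t,\qquad N_S(r)=\int_1^r\#(S\cap\DD_t)\,\frac{dt}t .
\]
If $A_f(\CC)<\infty$ then $f$ extends to $\PP^1$. If $u$ is a rational function on the Zariski closure of $f(\CC)$ then $T_{u\circ f}\le CT_f+O(1)$ for some constant $C$.

\begin{lemma}\label{doubling}
Let $f$ be a nonconstant entire curve with bounded derivative, and let $u_1,\ldots,u_m$ be rational functions on the Zariski closure of its image. Put $\mu=A_f$ and $\nu_i=A_{u_i\circ f}$. There are a constant $C$ and radii $r_k\to\infty$ such that
\begin{equation}\label{doub}
(\mu+\nu_1+\ldots+\nu_m)(\DD_{2r_k})\le C\mu(\DD_{r_k}).
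\end{equation}
\end{lemma}

\begin{proof}
Choose $C_0$ with $T_f+\sum_iT_{u_i\circ f}\le C_0T_f+O(1)$. Suppose that \eqref{doub} with $C=16C_0$ fails at all large radii. Integrating against $dr/r$ gives
\[
C_0T_f(2r)\ge16C_0T_f(r)-O(1).
\]
Since $T_f\to\infty$, we get $T_f(2r)\ge8T_f(r)$ for large $r$. This contradicts $T_f(r)=O(r^2)$.
\end{proof}

\subsection{Limits of admissible maps}

\begin{theorem}[Brody \cite{brody}, Zalcman \cite{zalcman}]\label{brodylemma}
Let $X$ be projective and let $f_k:\DD\to X$ be holomorphic with $\|f_k'(0)\|\to\infty$. After passing to a subsequence, there are affine maps $\varphi_k$ such that $f_k\circ\varphi_k$ converges locally uniformly on $\CC$ to a nonconstant entire curve with bounded derivative.
\end{theorem}

Admissibility is preserved by holomorphic changes of the source variable. It is also preserved by limits.

\begin{lemma}\label{closed}
A locally uniform limit of admissible maps is admissible.
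\end{lemma}

\begin{proof}
Let $f_k\to f$, suppose that $s_j\circ f\not\equiv0$, and let $t\in W_j$. Around any point choose a small circle on which $s_j\circ f$ has no zero. For large $k$ the functions $(t\circ f_k)/(s_j\circ f_k)$ are holomorphic, and they converge uniformly on this circle. By the maximum principle they converge inside it to a holomorphic function, which equals $(t\circ f)/(s_j\circ f)$.
\end{proof}

\section{Subharmonic functions and localisation}\label{sec:loc}

We start from the usual compactness theorem.

\begin{theorem}[{\cite[Theorem 3.2.12]{hormander}}]\label{compact}
A sequence of subharmonic functions on a plane domain which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.
\end{theorem}

Convergence in $L^1_{\rm loc}$ implies vague convergence of the Riesz measures, and convergence almost everywhere along a subsequence.

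\begin{lemma}\label{positive}
Let $v_k\ge0$ be subharmonic on $\CC$, with Riesz measures uniformly bounded on compact sets. Then a subsequence either tends to $+\infty$ almost everywhere, or converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $v\ge0$. If $v\equiv0$, the convergence is locally uniform.
\end{lemma}

\begin{proof}
Let $m_k$ be the mean of $v_k$ on the unit circle. On $\DD_R$, $R\ge1$, write $v_k=h_k-g_k$, where $h_k$ is the least harmonic majorant and $g_k\ge0$ is the Green potential of the Riesz measure. The $g_k$ are bounded in $L^1(\DD_R)$, and Jensen's formula gives $m_k\le h_k(0)\le m_k+C_R$. Since $h_k\ge0$, Harnack's inequality gives
\[
m_k/3\le h_k\le3(m_k+C_R)\quad\text{on }\DD_{R/2}.
\]
If $m_k\to\infty$, then $v_k\to+\infty$ locally in measure, and so almost everywhere along a subsequence. Otherwise Theorem \ref{compact} applies to a subsequence. The last assertion follows from the sub-mean value inequality.
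\end{proof}

The following proposition is the localisation step. For an invertible affine map $\varphi$ and a measure $\mu$ we write $(\varphi^*\mu)(V)=\mu(\varphi(V))$.

\begin{proposition}\label{localisation}
Let $\mu,\nu_1,\ldots,\nu_m$ be positive Radon measures on $\CC$ with $\mu(\CC)=\infty$, satisfying \eqref{doub} for some radii $r_k\to\infty$. Then there are invertible complex affine maps $\varphi_k$, numbers $M_k\to\infty$, constants $c_i\ge0$ and a nonzero Radon measure $\sigma$ on $\CC$ such that, vaguely on $\CC$,
\[
M_k^{-1}\varphi_k^*\mu\to\sigma,\qquad M_k^{-1}\varphi_k^*\nu_i\to c_i\sigma\quad(1\le i\le m).
\]
\end{proposition}

\begin{proof}
Pull back all the measures by $z\mapsto r_kz$ and divide them by $\mu(\DD_{r_k})$. By \eqref{doub}, along a subsequence they converge vaguely on $\DD_2$ to measures $\mu',\nu'_1,\ldots,\nu'_m$, and $\mu'(\overline\DD)\ge1$.

We use the Lebesgue--Besicovitch differentiation theorem \cite[Chapter 2]{mattila} to differentiate each $\nu_i'$, and also Lebesgue measure, with respect to $\mu'$. For $\mu'$-almost every $a\in\DD_2$ it gives constants $c_i\ge0$ such that, as $\delta\to0$,
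\begin{equation}\label{lebesgue}
|\nu_i'-c_i\mu'|(\DD(a,\delta))=o\big(\mu'(\DD(a,\delta))\big),\qquad \delta^2=O\big(\mu'(\DD(a,\delta))\big).
\end{equation}
Fix such an $a$, and $\delta_0>0$ with $\DD(a,\delta_0)\Subset\DD_2$. The function $g(\delta)=\mu'(\DD(a,\delta))/\delta^3$ tends to infinity as $\delta\to0$. Choose $\delta_l\in[\delta_0/l,\delta_0]$ at which $g$ is at least half of its supremum on this interval. Then $\delta_l\to0$, and with $m_l=\mu'(\DD(a,\delta_l))$ we have
\[
\mu'(\DD(a,R\delta_l))\le2R^3m_l\qquad\text{for }1\le R\le\delta_0/\delta_l .
\]
Put $\psi_l(z)=a+\delta_lz$. Along a subsequence $m_l^{-1}\psi_l^*\mu'$ converges vaguely on $\CC$ to a measure $\sigma$ with $\sigma(\overline\DD)\ge1$. By \eqref{lebesgue}, $m_l^{-1}\psi_l^*\nu_i'\to c_i\sigma$.

For fixed $l$, the measures $m_l^{-1}\psi_l^*\mu'$ and $m_l^{-1}\psi_l^*\nu_i'$ are, on $\DD_{\delta_0/\delta_l}$, the limits as $k\to\infty$ of the pull-backs of $\mu$ and $\nu_i$ by $r_k\psi_l$, divided by $m_l\,\mu(\DD_{r_k})$. This last number tends to infinity with $k$. A diagonal sequence therefore has the required properties.
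\end{proof}

Proportionality of the Riesz measures is a strong constraint on nonnegative subharmonic functions. The next lemma is a variant of the argument of Eremenko and Sodin.

\begin{lemma}\label{twosets}
Let $v_1,\ldots,v_m$ be functions on $\CC$. Suppose that each $v_i$ is either identically $+\infty$, or nonnegative and subharmonic with Riesz measure $c_i\sigma$, for one measure $\sigma$. Let $B=\{i:v_i\equiv0\}$. Then there are index sets $I_+,I_-$ with
\[
I_+\cup I_-=\{1,\ldots,m\}\setminus B
\]
and sets $\Omega_+,\Omega_-\subset\CC$ of positive Lebesgue measure such that $v_i>0$ on $\Omega_\pm$ for all $i\in I_\pm$.
\end{lemma}

\begin{proof}
Let $i\notin B$. If $v_i$ is finite and $c_i=0$, then $v_i$ is a nonnegative harmonic function, hence a positive constant. So $v_i$ can have a zero only if it is finite and $c_i>0$.

The set $\{i:v_i(z)>0\}$ takes finitely many values as $z$ varies. Let $I_+$ be a value taken on a set $\Omega_+$ of positive measure, and let $I_-$ be the complement of $B\cup I_+$. For $i,i'\in I_-$ the function $v_i/c_i-v_{i'}/c_{i'}$ is harmonic and vanishes on $\Omega_+$, so it vanishes identically. Thus the $v_i$ with $i\in I_-$ are positive multiples of one subharmonic function $v\ge0$, $v\not\equiv0$. The set $\Omega_-=\{v>0\}$ has positive measure by the sub-mean value inequality. If $I_-$ is empty, take $\Omega_-=\CC$.
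\end{proof}

\begin{example}[Why localisation is needed]
The set $\{\operatorname{Re}z^3>0\}$ consists of three sectors. Let $v_i$ be equal to $\operatorname{Re}z^3$ on the $i$th sector and to $0$ elsewhere. No two of these three subharmonic functions are positive at the same point, so the conclusion of Lemma \ref{twosets} fails for them. Their Riesz measures are carried by different rays. Localising at a nonzero point of one of these rays turns two of the three functions into zero, and their indices then belong to $B$.
\end{example}

\section{Localisation on the graph of a system of entire functions}\label{sec:graph}

Let $X\subset\PP^N$ be an irreducible projective variety and let $u_1,\ldots,u_m$ be rational functions on $X$. Let
\[
Z\subset X\times(\PP^1)^m
\]
be the closure of their graph, with projections $\rho:Z\to X$ and $u_i:Z\to\PP^1$. For $B\subset\{1,\ldots,m\}$ put
\[
Z_B=\{p\in Z:u_i(p)\neq\infty\text{ for all }i\in B\},\qquad \pi=(u_i)_{i\in B}:Z_B\to\CC^B .
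\]
The morphism $\pi$ is proper. Hence, for an index set $I$ disjoint from $B$ and a linear form $\ell$ on $\PP^N$, the sets
\[
\Sigma_I=\pi\big(\{u_i=\infty\text{ for all }i\in I\}\big),\qquad \Sigma_\ell=\pi\big(\{\ell\circ\rho=0\}\big)
\]
are Zariski closed in $\CC^B$. We need one algebraic fact about each.

\begin{lemma}\label{loj}
Let $I\ne\emptyset$ and let $Q$ be a polynomial of degree $d$ on $\CC^B$ vanishing on $\Sigma_I$. There are constants $C,e>0$ such that on $Z_B$
\[
\Big(|Q\circ\pi|\prod_{i\in B}(1+|u_i|^2)^{-(d+1)/2}\Big)^{e}\le C\max_{i\in I}\,(1+|u_i|^2)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The expression in large brackets, extended by zero, is a continuous semialgebraic function on the compact set $Z$. So is the maximum on the right. The first function vanishes wherever the second does, and the assertion is the \L ojasiewicz inequality \cite[Corollary 2.6.7]{bcr}.
\end{proof}

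\begin{lemma}\label{runge}
Let $Q$ be a polynomial on $\CC^B$ vanishing on $\Sigma_\ell$, with $Q\circ\pi\not\equiv0$. There are constants $C,e,b>0$ and a regular map $G:Z_B\to\CC^{N+1}$ which represents $\rho$ wherever it is nonzero and satisfies
\[
C^{-1}|Q\circ\pi|^{e}\le\|G\|\le C(1+\|\pi\|)^b .
\]
\end{lemma}

\begin{proof}
The function $Q\circ\pi$ vanishes on the zero set of the section $\ell$ of $\rho^*\calo(1)$, and this section is therefore nonzero. By the Nullstellensatz on a finite affine cover of $Z_B$, the quotient $\gamma=(Q\circ\pi)^e/\ell$ is a regular section of $\rho^*\calo(-1)$ for some positive integer $e$. Put $G=(\gamma x_0,\ldots,\gamma x_N)$, where the $x_a$ are the homogeneous coordinates. The identity $\ell(G)=(Q\circ\pi)^e$ gives the lower bound.

Since $\pi$ is proper, the ring of regular functions on $Z_B$ is a finite module over the polynomial ring of $\CC^B$. Each component of $G$ thus satisfies a monic equation with polynomial coefficients, which gives the upper bound.
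\end{proof}

\begin{proposition}\label{fibre}
Let $f:\CC\to X$ be a Zariski dense entire curve of infinite area with bounded derivative, and suppose that all $u_i\circ f$ are entire. Then there are a set $B\subset\{1,\ldots,m\}$, a point $y\in\CC^B$ and points $p_+,p_-\in\pi^{-1}(y)$ such that
\begin{enumerate}
\item for every $i\notin B$, $u_i(p_+)=\infty$ or $u_i(p_-)=\infty$;
\item the set $\rho(\pi^{-1}(y))\subset X$ is infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=(f,u_1\circ f,\ldots,u_m\circ f):\CC\to Z$. By Lemma \ref{doubling} we may apply Proposition \ref{localisation} to $\mu=A_f$ and $\nu_i=A_{u_i\circ f}$. Put
\[
F_k=F\circ\varphi_k,\qquad v_{i,k}=\frac1{2M_k}\log\big(1+|u_i\circ F_k|^2\big).
\]
The $v_{i,k}$ are nonnegative and subharmonic, and their Riesz measures tend to $c_i\sigma$. By Lemma \ref{positive} we may assume that $v_{i,k}\to v_i$ almost everywhere, where the $v_i$ satisfy the hypothesis of Lemma \ref{twosets}. Let $B,I_\pm,\Omega_\pm$ be given by that lemma. Then
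\begin{equation}\label{small}
v_{i,k}\to0\quad\text{locally uniformly, for }i\in B .
\end{equation}

It is enough to find $y\in\Sigma_{I_+}\cap\Sigma_{I_-}$ with $\rho(\pi^{-1}(y))$ infinite. Suppose that there is no such point. If $\rho(\pi^{-1}(y))$ is finite, some hyperplane misses it, so $y\notin\Sigma_\ell$ for some $\ell$. Hence the sets $\Sigma_{I_+}$, $\Sigma_{I_-}$ and all the $\Sigma_\ell$ have empty intersection. The Nullstellensatz gives an identity
\begin{equation}\label{partition}
1=Q_1+\ldots+Q_h
\end{equation}
of polynomials on $\CC^B$, in which each $Q_a$ vanishes on one of these sets.

Consider the functions
\[
w_{a,k}=M_k^{-1}\log|Q_a\circ\pi\circ F_k| .
\]
They are subharmonic or identically $-\infty$, and by \eqref{small} they are at most $o(1)$ on each compact set. A subharmonic function on $\CC$ which is bounded above is constant. So by Theorem \ref{compact} we may assume that each $w_{a,k}$ converges almost everywhere to a constant in $[-\infty,0]$, and in $L^1_{\rm loc}$ if this constant is finite. By \eqref{partition}, $\max_aw_{a,k}\ge-M_k^{-1}\log h$, so one of the constants is $0$. Write $Q$ for the corresponding polynomial and $w_k$ for its sequence. Thus $Q\circ\pi\not\equiv0$ and
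\begin{equation}\label{wzero}
w_k\to0\quad\text{almost everywhere and in }L^1_{\rm loc}.
\end{equation}

Suppose first that $Q$ vanishes on $\Sigma_{I_+}$. Then $I_+\neq\emptyset$, since $\Sigma_\emptyset=\pi(Z_B)$. Evaluating Lemma \ref{loj} at $F_k(z)$ gives
\[
e\Big(w_k(z)-(d+1)\sum_{i\in B}v_{i,k}(z)\Big)\le\frac{\log C}{M_k}-\min_{i\in I_+}v_{i,k}(z).
\]
At almost every $z\in\Omega_+$ the left side tends to $0$, while the right side tends to a negative number or to $-\infty$. This is impossible, and the same argument excludes $\Sigma_{I_-}$.

So $Q$ vanishes on some $\Sigma_\ell$. Let $G$ be as in Lemma \ref{runge}. By \eqref{small}, on each compact set
\[
e\,w_k-o(1)\le M_k^{-1}\log\|G\circ F_k\|\le o(1).
\]
By \eqref{wzero} the middle function tends to $0$ in $L^1_{\rm loc}$, so its Riesz measure tends to zero. But $G\circ F_k$ represents $f\circ\varphi_k$, so by \eqref{riesz} this measure is at least $M_k^{-1}\varphi_k^*\mu$, which tends to $\sigma\ne0$. This contradiction proves the proposition.
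\end{proof}

\subsection{Proof of Theorem \ref{maintechnical}: from a fibre to a linked pair}
If there is a nonconstant admissible entire curve, then the derivatives at $0$ of admissible discs are unbounded. So we assume the latter and construct a linked pair.

By Theorem \ref{brodylemma} and Lemma \ref{closed} there is a nonconstant admissible entire curve $f$ with bounded derivative. Replace $X$ by the Zariski closure of $f(\CC)$, which is irreducible. If $s_j\circ f\equiv0$ then $s_j$ vanishes on $X$ and \eqref{linked} holds for every pair, so we discard such indices.

Suppose that $f$ has finite area. Then it extends to $\PP^1$. Let $x=f(\infty)$ and let $x'$ be any other point of $X$. If $s_j(x)\neq0$, then for $t\in W_j$ the entire function $(t/s_j)\circ f$ is bounded, so $t/s_j$ is constant on $X$. Hence $x$ and $x'$ are linked.

Suppose now that $f$ has infinite area. Let $u_1,\ldots,u_m$ be the list of the functions $t/s_j$, where $j$ runs over the remaining indices and $t$ over a basis of $W_j$. They are entire along $f$, so Proposition \ref{fibre} provides $B$, $y$ and $p_\pm$. Put $x=\rho(p_+)$. If $\rho(p_-)\ne x$, put $x'=\rho(p_-)$. Otherwise let $x'$ be any point of the infinite set $\rho(\pi^{-1}(y))$ different from $x$.

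If $u_i=t/s_j$, then on $Z$ we have
\[
u_i(p)=\infty\ \Longrightarrow\ s_j(\rho(p))=0,\qquad
u_i(p)=y_i\in\CC\ \Longrightarrow\ t(\rho(p))=y_i\,s_j(\rho(p)).
\]
Suppose that $s_j$ vanishes at neither $x$ nor $x'$. By the first implication and Proposition \ref{fibre}(1), every index $i$ coming from $W_j$ lies in $B$. By the second, the corresponding function $t/s_j$ takes the value $y_i$ at both $x$ and $x'$. So $x$ and $x'$ are linked.

For the converse, let $X=\PP^n$ and $L_j=\calo(1)$, and represent two linked points by vectors $x,x'\in\CC^{n+1}$. Put $f(z)=[x+e^zx']$. If $s_j(x)s_j(x')=0$, then $s_j(x)+e^zs_j(x')$ either vanishes identically or has no zeros. Otherwise $(t/s_j)\circ f$ is constant for all $t\in W_j$. Thus $f$ is admissible and nonconstant. \qed

\medskip
When $X=\PP^n$, $L_j=\calo(1)$ and every $W_j$ is the space of all linear forms, we recover Zaidenberg's criterion for hyperplane arrangements; see \cite[\S3.10]{kob}.

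\subsection{Two examples}
The test can often be carried out by hand.

\begin{example}
Identify $\PP^n$ with the nonzero polynomials $P(w)$ of degree at most $n$, up to scale. Fix distinct numbers $a_1,\ldots,a_q$, let $s_j(P)=P(a_j)$, and let $W_j$ be spanned by $P\mapsto P'(a_j)$. If $P$ and $R$ are linked, then the nonzero polynomial $PR(P'R-PR')$, of degree at most $4n-2$, vanishes at every $a_j$. So for $q\ge4n-1$ every admissible entire curve is constant.
\end{example}

\begin{corollary}
Let $V\subset(\PP^1)^q$ be a general complete intersection of dimension $n$, whose equations have positive degree in every factor. If $q\ge2n+1$, then $V\cap\CC^q$ is hyperbolically embedded in $V$. This applies in particular to multilinear equations.
\end{corollary}

\begin{proof}
On the $j$th factor let $s_j$ be the linear form vanishing at $\infty$ and let $W_j$ consist of all linear forms. The linked pairs in $(\PP^1)^q$ form a set of dimension at most $q$. The linear system of each equation is very ample, so containing two distinct points imposes two conditions on it. As $2(q-n)>q$, a general $V$ contains no linked pair. Discs in $V\cap\CC^q$ are admissible, so by Theorem \ref{maintechnical} their derivatives at $0$ are uniformly bounded for a metric on $V$. This is hyperbolic embeddedness.
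\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

We apply Theorem \ref{maintechnical} with $W_j=\CC t_j$.

\begin{lemma}\label{general}
If $q\ge2n+1$, then for Zariski general $(s_j,t_j)_j$ no two points of $X$ are linked.
\end{lemma}

\begin{proof}
Let $\mathcal S=\prod_jH^0(X,L_j)^2$. For fixed $x\ne x'$, after trivialising $L_j$ at these two points, condition \eqref{linked} reads
\[
s_j(x)\,s_j(x')\,\big(s_j(x)t_j(x')-t_j(x)s_j(x')\big)=0 .
\]
Since $L_j$ is very ample, the four values in this expression can be prescribed freely. So this is a nontrivial equation on the $j$th factor of $\mathcal S$. The set of triples consisting of a parameter and two points linked for it therefore has dimension at most $2n+\dim\mathcal S-q<\dim\mathcal S$. Its image in $\mathcal S$ is not Zariski dense.
\end{proof}

\subsection{The geometry of $U$}
Let $\overline U\subset X\times(\PP^1)^q$ be defined by the equations $t_j(x)\alpha_j=s_j(x)\beta_j$, where $u_j=\beta_j/\alpha_j$, and let $D=\overline U\cap\{\alpha_1\cdots\alpha_q=0\}$. Then $U=\overline U\setminus D$. The equations are general members of base point free systems, so by Bertini's theorem $\overline U$ is smooth of pure dimension $n$ and $D$ has simple normal crossings.

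We may also assume that the $2q$ divisors $\{s_j=0\}$, $\{t_j=0\}$ have simple normal crossings in $X$. The points lying on exactly $k$ of the $\Lambda_j$ then form a set of dimension at most $n-2k$, over which the fibres of $\rho:\overline U\to X$ have dimension $k$. Hence $\overline U$ is irreducible and $\rho$ is birational.

Let $h_j$ be the class of a point of the $j$th factor $\PP^1$. Adjunction gives
\[
K_{\overline U}+D=\rho^*K_X-2\sum_jh_j+\sum_j(\rho^*L_j+h_j)+\sum_jh_j=\rho^*\Big(K_X+\sum_jL_j\Big).
\]
Since $q\ge n+2$, the class $K_X+\sum_jL_j$ is ample by Mori's cone theorem. So $U$ is of log general type.

Now let $X=\PP^n$, $L_j=\calo(1)$ and $H_j=\{s_j=0\}$. The variety $U$ contains $\PP^n\setminus\bigcup_jH_j$ as a dense Zariski open subset, so $\pi_1(U)$ is normally generated by small loops around the $H_j$. Take a general line through a general point of $\Lambda_j$. On this line $t_j/s_j$ is constant, and near that point the other functions $t_i/s_i$ are regular. A small disc in the line therefore lifts to $U$, and its boundary is a loop around $H_j$. Hence $U$ is simply connected, which proves (3).

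If $q\le2n$, complete the $H_j$ to $2n$ hyperplanes in general position. The line joining the points $H_1\cap\ldots\cap H_n$ and $H_{n+1}\cap\ldots\cap H_{2n}$ meets the hyperplanes only in these two points. It gives a copy of $\CC^*$ in $U\setminus E$, and this proves the last assertion of the theorem.

\subsection{Entire curves and the Kobayashi pseudodistance}
If $F$ is a holomorphic map from a plane domain to $U$, then $\rho\circ F$ is admissible. By Lemma \ref{general} and Theorem \ref{maintechnical}, every entire curve in $U$ lies in a fibre of $\rho$. The nonempty fibres of $\rho:U\to X$ are affine spaces, and they have positive dimension exactly over $\bigcup_j\Lambda_j$. So the union of the nonconstant entire curves is $E$.

The derivative bound of Theorem \ref{maintechnical} shows that the Kobayashi pseudodistance $d_U(p,p')$ is at least a fixed positive multiple of the distance between $\rho(p)$ and $\rho(p')$ in $X$. If $p\ne p'$ and $d_U(p,p')=0$, then both points lie in one fibre of $\rho$, hence in $E$. This proves (1).

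\subsection{The second main theorem}
Let $f$ and $S$ be as in (2). The restriction of $f$ to $\CC\setminus S$ is admissible. If $S$ has at most one point, composing with a covering map $\CC\to\CC\setminus S$ shows that $f$ is constant, and there is nothing to prove.

Otherwise let $\lambda|dz|$ be the complete metric of curvature $-1$ on $\CC\setminus S$. Applying Theorem \ref{maintechnical} to the compositions of $f$ with the universal covering maps $\DD\to\CC\setminus S$ gives $\|f'\|\le K\lambda$. Therefore
\[
T_f(r)\le C\,T_\lambda(r),\qquad\text{where}\quad T_\lambda(r)=\frac1{2\pi}\int_1^r\frac{dt}t\int_{\DD_t}\lambda^2\,dx\,dy,
\]
with $C$ independent of $f$.

Near $a\in S$ we have $\log\lambda=-\log|z-a|-\log\log(1/|z-a|)+O(1)$. So, as distributions, $\Delta\log\lambda=\lambda^2-2\pi\sum_{a\in S}\delta_a$, and Jensen's formula gives
\[
T_\lambda(r)=N_S(r)+\frac1{2\pi}\int_0^{2\pi}\log\lambda(re^{i\theta})\,d\theta+O(1).
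\]
By concavity of the logarithm the integral term is at most $\frac12\log\big(r^{-1}(rT_\lambda'(r))'\big)$. Two applications of Borel's growth lemma bound this by $O(\log r+\log^+T_\lambda(r))$ outside a set of radii of finite measure. For the remaining radii we obtain $T_\lambda(r)\le2N_S(r)+O(\log r)$. This proves (2) with $c=1/(2C)$, and completes the proof of Theorem \ref{mainthm}. \qed

\end{document}
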